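# The complete recurrence classification of spatial ALOHA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave, Foss and Shneer proved that their spatial ALOHA protocol on a $(V-1)$-regular graph is positive recurrent when the arrival rate is below $1/(eV)$. They conjectured transience above this rate. We prove the conjecture, in a form valid for every finite connected graph and every vector of arrival rates, assuming only a first moment. We also find the almost sure growth rate of each queue. Under a moment of order greater than two, we then classify the critical case: an explicit number $d$ determines whether the chain is positive recurrent ($d<0$), null recurrent ($0\le d\le2$) or transient ($d>2$). All three cases occur. For example, with independent Poisson arrivals on a cycle of length at least 11, the protocol is positive recurrent exactly at the critical rate.

## 1. Model, earlier work and results

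### 1.1 The model

Fix a connected graph on $\{1,\dots,K\}$, and let $V_i$ consist of $i$ and its neighbours. Write $|x|=\sum_i|x_i|$ and $S_i(x)=\sum_{j\in V_i}x_j$.

The Markov chain $(W_n)$ on $\mathbb Z_+^K$, introduced in [1], moves as follows. In state $x$, each user at vertex $i$ attempts transmission with probability $1/S_i(x)$. The numbers of attempts $\nu_i$ are thus independent $\mathrm{Bin}(x_i,1/S_i(x))$ variables, with $\nu_i=0$ if $x_i=0$. The next state is $x+\xi$, where
$$\xi=A-D,\qquad D_i=\mathbf 1\{\nu_i=1,\ \nu_j=0\text{ for all }j\in V_i\setminus\{i\}\}.\tag{1}$$
The arrival vectors $A\in\mathbb Z_+^K$ are i.i.d. over time and independent of the current attempts. Their coordinates may be dependent, and $\lambda_i=\mathbf EA_i\in(0,\infty)$.

In [1] the chain is taken to be irreducible. We assume only the following.

**(H)** Every state whose coordinates are all at least 2 is accessible from every state.

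There is then a unique closed communicating class $\mathcal C$. It contains all such states, and the states outside it are transient. Recurrence statements refer to $\mathcal C$.

Assumption (H) holds if $\mathbf P(A=0)>0$ and, with positive probability, $A$ is not the indicator vector of an independent set. Indeed, all users at a vertex with $S_i\ge2$ can stay silent. Repeating a conflicting arrival therefore builds a queue of length at least 2. Its neighbours can then accumulate users, and so on through the graph. Finally, surplus users can be removed one at a time. Some assumption is needed: if $A$ is always the indicator of an independent set, the chain started at 0 never has a collision.

Put $\phi_i(x)=x_i/S_i(x)$, with $\phi_i(x)=0$ if $x_i=0$, and define
$$m_i(p)=p_i\exp\Big(-\sum_{j\in V_i}p_j\Big),\qquad \mu(x)=m(\phi(x)).$$
The vector $\mu(x)$ gives the limiting service rates for long queues in direction $x$.

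### 1.2 Earlier work

In the *symmetric case*, $|V_i|=V$ and $\lambda_i=\lambda$ for all $i$. The main theorem of Bordenave, Foss and Shneer [1, Theorem 1] gives positive recurrence in this case when $\lambda<1/(eV)$. Using a method of Stolyar [2], they also state that the general model is positive recurrent if $\lambda<m(p)$ coordinatewise for some $p$ [1, Section 4]. Shneer and Stolyar [3] later proved sufficient conditions of this kind, and moment bounds, for general utility-maximising allocations on possibly non-convex rate sets.

Transience for $\lambda>1/(eV)$ is conjectured in [1, Section 1.3]. The partial result in [1, Section 6] concerns only fluid trajectories started near the diagonal. I know of no later proof of the conjecture, and of no classification of the critical case on general graphs.

Two common routes to instability are unavailable here.

- The rate set is not convex. On an even cycle, alternating between the two colour classes serves every vertex at rate $1/(2e)$, whereas $1/(eV)=1/(3e)$. So capacity constraints do not give the conjecture.
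- The system is not monotone, because $\mu_i$ increases with the queues at distance two from $i$. So criteria for monotone networks, such as [4], do not apply.

### 1.3 Results

For $x\in\mathbb R_+^K$ define
$$J(x)=\sum_{i:\,x_i>0}x_i\log\frac{e\lambda_iS_i(x)}{x_i},\qquad \rho=\exp\max_{x\ge0,\ |x|=1}J(x).$$
Lemma 4 shows that $\rho=\min_{p>0}\max_i\lambda_i/m_i(p)$. Hence the known sufficient condition for stability is exactly $\rho<1$. In the symmetric case $\rho=eV\lambda$.

**Theorem 1.** *For every initial state the following hold.*

*(a) If $\rho<1$, the chain is positive recurrent.*

*(b) If $\rho\le1$, then $W_n/n\to0$ almost surely.*

*(c) If $\rho>1$, the chain is transient. The equation $v+\mu(v)=\lambda$ has a unique solution $v\in(0,\infty)^K$, and $W_n/n\to v$ almost surely.*

Part (a) is the known result, and we include a short proof for completeness. Part (c) proves the conjecture of [1]. In the symmetric case it says that every queue grows at rate $\lambda-1/(eV)$.

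To state the critical result, put
$$\langle x,y\rangle=\sum_i\frac{x_iy_i}{\lambda_i},\qquad\|x\|=\langle x,x\rangle^{1/2}.$$
If $\rho=1$, Lemma 4 gives a unique $u\in(0,\infty)^K$ with $\mu(u)=\lambda$ and $\|u\|=1$. Let $\Lambda=\operatorname{diag}(\lambda)$ and $U=\operatorname{diag}(u)$. Define a symmetric matrix $H$ and quadratic forms $q,Q$ by
$$h^{\mathsf T}Hh=\sum_iu_i\Big(\frac{h_i}{u_i}-\frac{S_i(h)}{S_i(u)}\Big)^2,$$
$$q(h)=\tfrac12h^{\mathsf T}(H+HUH)h,\qquad Q(h)=\int_0^\infty q(e^{-t\Lambda H}h)\,dt.$$
The integral converges, as shown in Section 4.1. Let $\xi^*=A-D^*$ be defined by (1), but with independent Poisson attempts $\nu_i$ of means $\phi_i(u)$. Set
$$\sigma^2=\mathbf E\langle u,\xi^*\rangle^2>0,\qquad
d=\frac{\mathbf E\|\xi^*\|^2-2\,\mathbf EQ(\xi^*)-\sum_i\phi_i(u)}{\sigma^2}.\tag{2}$$
The number $d$ depends only on the graph and on the mean and covariance matrix of $A$.

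**Theorem 2.** *Let $\rho=1$, and suppose $\mathbf E|A|^\beta<\infty$ for some $\beta>2$. The chain is*

- *positive recurrent if $d<0$;*
- *null recurrent if $0\le d\le2$;*
- *transient if $d>2$.*

*If $d<0$ and $0\le s<\beta-2$, the stationary distribution has a finite moment of order $s$ if and only if $s<-d$.*

For a regular graph, put $n_{ij}=|V_i\cap V_j|/V$ and
$$\alpha_0=\frac1{KV}\sum_i\sum_{j\notin V_i}(e^{n_{ij}}-1),\qquad
\alpha_1=\frac1{KV}\sum_i\sum_{j\notin V_i}n_{ij}e^{n_{ij}}.$$

**Corollary 3.** *In the symmetric case, let the $A_i$ be uncorrelated, with mean $\lambda=1/(eV)$ and variance $\omega\lambda$. Then*
$$d=\frac12+\frac K{2V}\cdot\frac{e(\omega-1)-1-\alpha_1}{e(\omega+1)-1+\alpha_0}.\tag{3}$$
*In particular:*

*(a) With independent Poisson arrivals of common rate $\lambda$, the chain is recurrent if and only if $\lambda\le1/(eV)$. If $K>(2e-1)V$, it is positive recurrent if and only if $\lambda\le1/(eV)$.*

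*(b) On the cycle of length $K\ge5$, with independent Poisson arrivals of rate $1/(3e)$, the chain is null recurrent for $K\le10$ and positive recurrent for $K\ge11$.*

*(c) On the same cycle, let each $A_i$ be twice an independent Poisson variable of mean $1/(6e)$. Then the chain is null recurrent for $K\le47$ and transient for $K\ge48$.*

Theorem 1(c), Theorem 2 and Corollary 3 are the main new results.

### 1.4 Methods and conventions

The function $-J$ is the analogue of Massoulié's entropy function for proportional fairness [5]. Its gradient property for log-convex rate sets is noted in [6], where the standard Lyapunov function $\|x\|$ is also used. Variational descriptions of overload growth rates appear, for convex rate sets, in [7] and [8].

Theorem 2 follows Lamperti's approach [9, 10], with $d$ in the role of a Bessel dimension. Correcting a Lyapunov function for a faster variable is familiar from walks on strips [11]. Here the transverse variable is unbounded, and its fluctuations contribute to $d$. The main step is the construction in Section 4.1 of two homogeneous functions that account for these fluctuations. For a recent critical classification of a different network, see [12].

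Constants $c,C>0$, and those in $O(\cdot)$, do not depend on the state and may change from line to line. A dot denotes the Euclidean scalar product. We write $\mathcal LF(x)=\mathbf E_xF(W_1)-F(x)$, and use two standard criteria [10, 13] for functions $F\ge0$ with $\mathcal LF$ finite.

**(F1)** If $F(x)\to\infty$ as $|x|\to\infty$, and $\mathcal LF\le0$ outside a finite set, the chain is recurrent.

**(F2)** If $\mathcal LF\le-g$ outside a finite set, where $\inf g>0$, the chain is positive recurrent and $g$ is integrable under its stationary law.

## 2. Preliminaries

Write $b(x)=\lambda-\mu(x)$. Connectedness has the following consequence:
$$\text{if }x\in\mathbb R_+^K\setminus\{0\}\text{ has a zero coordinate, then }x_i=0<S_i(x)\text{ for some }i.\tag{4}$$

**Lemma 4.** *The function $J$ is continuous, concave and homogeneous of degree one on $\mathbb R_+^K$. On the open orthant,*
$$\partial_iJ(x)=\log\frac{\lambda_i}{\mu_i(x)},\qquad
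h^{\mathsf T}\nabla^2J(x)h=-\sum_ix_i\Big(\frac{h_i}{x_i}-\frac{S_i(h)}{S_i(x)}\Big)^2.\tag{5}$$
*It has a unique maximiser $\bar u$ on the simplex. This is the only strictly positive point of the simplex at which $\mu$ is proportional to $\lambda$, and $\lambda=\rho\mu(\bar u)$. Moreover $\rho=\min_{p>0}\max_i\lambda_i/m_i(p)$, and*
$$\langle x,b(x)\rangle\le J(x)\le|x|\log\rho\qquad(x\in\mathbb R_+^K).\tag{6}$$

*Proof.* The function $(a,s)\mapsto a\log(s/a)$ is continuous and concave on $0\le a\le s$. So every summand of $J$ is continuous and concave. Homogeneity is clear, and differentiation gives (5).

If the quadratic form in (5) vanishes, each ratio $h_i/x_i$ is a weighted average, with positive weights, of the ratios $h_j/x_j$ over $j\in V_i$. By the maximum principle, $h$ is then a multiple of $x$. Thus $J$ is strictly concave on the relative interior of the simplex.

Now move from a boundary point of the simplex towards its centre. The summand indexed by the vertex in (4) has initial slope $+\infty$. By concavity, no summand has initial slope $-\infty$. So every maximiser is interior, and the maximiser is unique. It is characterised by $\nabla J$ having equal coordinates. By Euler's identity their common value is $J(\bar u)=\log\rho$, which gives $\lambda=\rho\mu(\bar u)$.

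For $p>0$, symmetry of the neighbourhood relation gives
$$\sum_ix_i\log\frac{\lambda_i}{m_i(p)}=\sum_i\big(x_i\log\lambda_i-x_i\log p_i+S_i(x)p_i\big).$$
Minimising each term over $p_i$ yields
$$J(x)=\inf_{p>0}\sum_ix_i\log\frac{\lambda_i}{m_i(p)}=\sum_{i:\,x_i>0}x_i\log\frac{\lambda_i}{\mu_i(x)}.\tag{7}$$
Taking $x=\bar u$ shows that $\rho\le\max_i\lambda_i/m_i(p)$ for all $p$, and equality holds at $p=\phi(\bar u)$. Finally, (6) follows from (7), the inequality $1-t\le-\log t$, and the definition of $\rho$. ∎

Let $G_i(x)=\mathbf E_xD_i$ be the exact service rate.

**Lemma 5.** *We have $G_i(x)\le\phi_i(x)$ and $x_i|G_i(x)-\mu_i(x)|\le C$. If $x_i\ge2$, then*
$$G_i(x)=\mu_i(x)\big(1+k_i(x)+O(x_i^{-2})\big),\qquad
k_i(x)=\frac1{S_i(x)}-\frac12\sum_{j\in V_i}\frac{\phi_j(x)}{S_j(x)}.$$
*On the open orthant, $\sum_ix_ik_i(x)=\frac12\sum_i\phi_i(x)$.*

*Proof.* The first bound is $\mathbf E_xD_i\le\mathbf E_x\nu_i$. If $x_i\ge2$, then $S_j\ge x_i\ge2$ for all $j\in V_i$, and
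$$\log\frac{G_i}{\mu_i}=-\log\Big(1-\frac1{S_i}\Big)+\sum_{j\in V_i}x_j\Big[\log\Big(1-\frac1{S_j}\Big)+\frac1{S_j}\Big]=k_i+O(x_i^{-2}).$$
Since $k_i=O(1/x_i)$, this gives the expansion and the second bound. That bound is trivial when $x_i\le1$. The last identity follows from $\sum_ix_i\sum_{j\in V_i}\phi_j/S_j=\sum_j\phi_j$. ∎

## 3. Proof of Theorem 1

### 3.1 Positive recurrence

For $x\neq0$,
$$\|x+\xi\|-\|x\|=\frac{\langle x,\xi\rangle}{\|x\|}+O\big(\min(|\xi|,|\xi|^2/|x|)\big),$$
and $|\xi|\le|A|+K$. By (6), Lemma 5 and dominated convergence,
$$\mathbf E_x\|W_1\|-\|x\|\le\frac{|x|\log\rho+C}{\|x\|}+o(1)\qquad(|x|\to\infty).$$
If $\rho<1$, criterion (F2) gives part (a).

### 3.2 Transience

Let $\rho>1$, and write $\Delta J=J(x+A-D)-J(x)$. The gradient of $J$ is unbounded near the boundary, so we first bound the downward jumps of $J$.

By (5), there is $C_1$ with $|\partial_iJ+\log\phi_i|\le C_1$ on the open orthant. We integrate this bound along segments. Segments in the boundary are handled by adding a small positive constant to all coordinates and using continuity of $J$.

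If $D_i=1$, then $\phi_i(x-tD)\ge(1-t)\phi_i(x)$ for $0\le t<1$. Hence
$$J(x-D)-J(x)\ge-\Theta,\qquad \Theta=\sum_{i:\,D_i=1}\Big(\log\frac1{\phi_i(x)}+C_1+1\Big).$$
Since $\mathbf P_x(D_i=1)\le\phi_i(x)$, we have $\sup_x\mathbf E_x\Theta^2<\infty$. Also $\partial_iJ\ge-C_1$, so
$$\Delta J\ge-\Theta-C_1|A|.\tag{8}$$

**Lemma 6.** *There are $\kappa>0$ and a finite set $B$ such that, for all large $R$, $\mathbf E_x\min(\Delta J,R)\ge4\kappa$ for every $x\notin B$.*

*Proof.* The left side increases with $R$, so it suffices to find one $R$.

*Near the boundary.* Fix $\ell>0$ so large that
$$\ell\min_j\mathbf P(A_j\ge1)\ge1+\sup_x\mathbf E_x\Theta+C_1\mathbf E|A|.$$
Choose $\varepsilon>0$ with $(2K\varepsilon)^{-1/K}-K-1\ge e^\ell$. Suppose $|x|\ge1/\varepsilon$ and $\min_ix_i\le\varepsilon|x|$. Then $\max_i(x_i+1)/\min_i(x_i+1)\ge1/(2K\varepsilon)$. On a path joining a smallest coordinate to a largest one, there are neighbours $j,k$ with $(x_k+1)/(x_j+1)\ge(2K\varepsilon)^{-1/K}$. Writing $e_j$ for the $j$th unit vector, we get
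$$\phi_j(x-D+te_j)\le\frac{x_j+1}{S_j(x)-K}\le e^{-\ell}\qquad(0\le t\le1).$$
If $A_j\ge1$, add one user at $j$ before the other arrivals. This improves (8) to
$$\Delta J\ge\ell\,\mathbf 1\{A_j\ge1\}-\Theta-C_1|A|.$$
So $\mathbf E_x\min(\Delta J,R)\ge1$ whenever $R\ge\ell$.

*Away from the boundary.* Suppose $\min_ix_i>\varepsilon|x|$. By Lemma 4, some $i$ satisfies $\lambda_i/\mu_i(x)\ge\rho$. Every term of the following sum is nonnegative, so
$$\nabla J(x)\cdot b(x)=\sum_i(\lambda_i-\mu_i(x))\log\frac{\lambda_i}{\mu_i(x)}\ge c_0:=(1-\rho^{-1})(\log\rho)\min_i\lambda_i>0.$$
In this cone, $\nabla J$ and $\Theta$ are bounded, and $G-\mu\to0$ uniformly as $|x|\to\infty$. Thus $\mathbf E_x[\nabla J(x)\cdot\xi]\ge c_0-o(1)$.

For fixed $a$, on the event $\{|A|\le a\}$ we have $\Delta J=\nabla J(x)\cdot\xi+O(1/|x|)$. In particular $\Delta J\le R$ on this event, if $R$ and $|x|$ are large. Using (8) on the complement gives
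$$\mathbf E_x\min(\Delta J,R)\ge c_0-C\,\mathbf E[1+|A|;\,|A|>a]-o(1),$$
with $C$ independent of $a$. Choose $a$ large, and then $R$ and $|x|$ large. The right side is then at least $c_0/2$. ∎

Enlarge $B$ so that it meets $\mathcal C$, and take $R$ so large that $C_1\mathbf E[|A|;|A|>R]\le\kappa$. Let $A(n)$ be the arrival vector in step $n$, and put
$$X_n=C_1|A(n)|\,\mathbf 1\{|A(n)|>R\},\qquad Z_n=\min\big(J(W_n)-J(W_{n-1})+X_n,\ R\big).$$
By (8), $-\Theta-C_1R\le Z_n\le R$, where $\Theta$ refers to step $n$. So the martingale $M_n=\sum_{k\le n}(Z_k-\mathbf E[Z_k\mid\mathcal F_{k-1}])$ has increments bounded in $L^2$, uniformly in the initial state. Here $(\mathcal F_k)$ is the history of the arrivals and attempts. Up to and including the first visit to $B$, Lemma 6 gives
$$J(W_n)-J(W_0)\ge4\kappa n+M_n-\sum_{k\le n}X_k.\tag{9}$$

Doob's inequality on dyadic blocks gives
$$\mathbf P_x(M_n<-L-\kappa n\text{ for some }n)\le\sum_{j\ge0}\frac{C2^j}{(L+\kappa2^j)^2},$$
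which tends to 0 as $L\to\infty$. By the strong law, so does the probability that $\sum_{k\le n}X_k>L+2\kappa n$ for some $n$. Hence there is $L$ such that, from every initial state, the right side of (9) stays at least $-2L$ forever with probability at least $1/2$.

Since $J(\lceil n\bar u\rceil)/n\to\log\rho>0$, some $x\in\mathcal C$ has $J(x)>2L+\max_BJ$. From this state the chain avoids $B$ forever with probability at least $1/2$. So $\mathcal C$ is transient, and therefore all states are.

From any initial state, $B$ is thus visited only finitely often. Sum the increments as in (9) after the last visit, and use $M_n/n\to0$. This gives $\liminf J(W_n)/n\ge3\kappa$. By (6),
$$\liminf_{n\to\infty}|W_n|/n>0\quad\text{almost surely}.\tag{10}$$

### 3.3 The strong law

Now let $\rho$ be arbitrary. The strong laws for the arrivals and for bounded martingale differences give, almost surely,
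$$W_n=n\lambda-\sum_{k<n}G(W_k)+o(n).$$
Fix a sample path with this property, and with property (10) if $\rho>1$. By Arzelà–Ascoli, every subsequence of the functions $t\mapsto W_{\lfloor nt\rfloor}/n$ has a further subsequence converging locally uniformly. The limit is a Lipschitz function $z\ge0$ with $z(0)=0$. It suffices to identify $z(1)$.

Suppose $x^{(n)}/n\to x$ and $S_i(x)>0$. Then $G_i(x^{(n)})\to\mu_i(x)$ by Lemma 5: use the second bound if $x_i>0$ and the first if $x_i=0$. Also $\mu_i$ is continuous on $\{S_i>0\}$. Hence $z_i$ is continuously differentiable on the open set $\{t>0:S_i(z(t))>0\}$, with $z_i'=b_i(z)$.

If $z_i(t)=0<S_i(z(t))$, then $z_i'(t)=\lambda_i>0$, so $z_i$ would be negative just before $t$. By (4), for every $t>0$ we therefore have either $z(t)=0$, or $z(t)\in(0,\infty)^K$ and $z'(t)=b(z(t))$.

If $\rho\le1$, then (6) gives $(\|z\|^2)'\le0$ wherever $z\neq0$. So $z\equiv0$, which proves (b).

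Let $\rho>1$ and put $y(t)=z(t)/t$. By (10), $|y(t)|$ is bounded away from 0. Since $z_i'<\lambda_i$, we have $0<y_i(t)<\lambda_i$. Define
$$\Phi(y)=J(y)-\sum_i\Big[(\lambda_i-y_i)\log\Big(1-\frac{y_i}{\lambda_i}\Big)+y_i\Big].$$
This function is continuous and strictly concave on $\prod_i[0,\lambda_i]$. In the interior, $\partial_i\Phi=\log\big((\lambda_i-y_i)/\mu_i(y)\big)$. Since $ty'=\lambda-y-\mu(y)$,
$$t\frac{d}{dt}\Phi(y(t))=\sum_i\big(\lambda_i-y_i-\mu_i(y)\big)\log\frac{\lambda_i-y_i}{\mu_i(y)}\ge c\,|\lambda-y-\mu(y)|^2.\tag{11}$$

As $\Phi$ is bounded and $\int_0^1dt/t=\infty$, there are times $t_k\downarrow0$ along which $\lambda-y-\mu(y)\to0$. We may assume $y(t_k)\to v\ne0$. If $v_i=0<S_i(v)$ for some $i$, then $\mu_i(y(t_k))\to0$, which forces $\lambda_i=0$. So $v$ is strictly positive by (4), and $v+\mu(v)=\lambda$.

Every strictly positive solution of this equation is an interior critical point of $\Phi$, and hence is its unique maximiser. This proves uniqueness of $v$. By (11), $\Phi(y(t))\ge\lim_k\Phi(y(t_k))=\max\Phi$ for all $t>0$. Hence $y\equiv v$, which proves (c). ∎

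## 4. Proof of Theorem 2

Throughout this section $\rho=1$. By Lemma 4, $J(u)=0$, $\nabla J(u)=0$ and $\nabla^2J(u)=-H$. Also $J<0$ off the ray through $u$.

### 4.1 Two corrected radial functions

The operator $\Lambda H$ is self-adjoint and nonnegative for $\langle\cdot,\cdot\rangle$, with kernel $\mathbb Ru$. So the integral defining $Q$ converges. Both $q$ and $Q$ are nonnegative quadratic forms with kernel exactly $\mathbb Ru$. Differentiating $Q(e^{-t\Lambda H}h)$ at $t=0$ gives
$$\nabla Q(h)\cdot\Lambda Hh=q(h).\tag{12}$$

For $x\ne0$, put $\tau(x)=Q(x)/\|x\|^2$. This is bounded and homogeneous of degree zero. On $\mathbb R_+^K\setminus\{0\}$ we have $\langle x,u\rangle>0$, so $\tau(x)$ is comparable to $\big|x/\|x\|-u\big|^2$. Fix $\tau_0>0$ such that, on this set, $\tau(x)\le\tau_0$ implies $x_i\ge u_i\|x\|/2$ for all $i$.

**Lemma 7.** *For $x\in\mathbb R_+^K$ with $\|x\|=1$,*
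$$\langle x,b(x)\rangle\le-c\tau(x),\qquad
\nabla\tau(x)\cdot b(x)=\langle x,b(x)\rangle\,(1+r(x)),$$
*where $|r(x)|\le C_0\sqrt{\tau(x)}$ for a constant $C_0$.*

*Proof.* First let $h=x-u$ be small, and put $g=\nabla J(x)=-Hh+O(|h|^2)$. By (5), $b_i(x)=\lambda_i(1-e^{-g_i})$, so $b(x)=-\Lambda Hh+O(|h|^2)$. Euler's identity gives $x\cdot g=J(x)=-\frac12h^{\mathsf T}Hh+O(|h|^3)$. Therefore
$$\langle x,b(x)\rangle=x\cdot g-\frac12\sum_ix_ig_i^2+O(|h|^3)=-q(h)+O(|h|^3).$$
Since $\nabla Q(x)=\nabla Q(h)$, identity (12) gives likewise
$$\nabla Q(x)\cdot b(x)=-q(h)+O(|h|^3).$$
Here $q(h)=q(x)$ is comparable to $\tau(x)$ and to $|h|^2$. Also $\nabla\tau\cdot b=\nabla Q\cdot b-2\tau\langle x,b\rangle$. This proves both claims near $u$.

Outside a neighbourhood of $u$, (6) and compactness give $\langle x,b(x)\rangle\le J(x)\le-c$. There $\tau$ is bounded away from zero and $\nabla\tau\cdot b$ is bounded, so both claims hold again. ∎

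For a large constant $M$, define
$$\theta_+(t)=\int_0^t\max(1-M\sqrt s,\,0)\,ds,\qquad\theta_-(t)=\int_0^t(1+M\sqrt s)\,ds,$$
$$Y_\pm(x)=\|x\|\,\big(1-\theta_\pm(\tau(x))\big),\qquad Y_\pm(0)=0.$$
We have $\theta_+(t)\le\min(t,1/(3M^2))$. Also $Y_->0$ forces $\frac23M\tau^{3/2}<1$. So we can fix $M\ge2C_0+2$ such that:

- $\frac12\|x\|\le Y_+(x)\le\|x\|$, and $Y_+$ is a constant multiple of $\|x\|$ on $\{\tau>\tau_0\}$;
- $Y_-(x)>0$ implies $\tau(x)\le\tau_0$ and $C_0\sqrt{\tau(x)}\le\frac12$.

Clearly $Y_-(x)\le\|x\|$.

**Lemma 8.** *If $x\in\mathbb R_+^K$ and $Y_\pm(x)>0$, then $\pm\nabla Y_\pm(x)\cdot b(x)\le-c\,\tau(x)^{3/2}$.*

*Proof.* By homogeneity take $\|x\|=1$. Lemma 7 gives
$$\nabla Y_\pm\cdot b=\langle x,b\rangle\,\big[1-\theta_\pm(\tau)-\theta_\pm'(\tau)(1+r)\big].$$
For the plus sign, if $\sqrt\tau\le1/M$, the bracket is at least $(M-1-C_0)\sqrt\tau\ge\sqrt\tau$. If $\sqrt\tau>1/M$, it is at least $\frac12\ge c\sqrt\tau$.

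For the minus sign, the bracket is at most
$$1-(1+M\sqrt\tau)(1-C_0\sqrt\tau)\le-(M/2-C_0)\sqrt\tau\le-\sqrt\tau.$$
In both cases, conclude with $\langle x,b\rangle\le-c\tau$. ∎

We record the regularity of $Y=Y_\pm$. It is homogeneous of degree one, with locally Lipschitz gradient on $\mathbb R^K\setminus\{0\}$. So it is globally Lipschitz. Near $u$ it equals
$$\|x\|-\frac{Q(x)}{\|x\|}\pm\frac{2M}3\,\frac{Q(x)^{3/2}}{\|x\|^2}.$$
This has a Lipschitz Hessian near $u$, because the cube of a Euclidean seminorm does. In particular,
$$Y(u+h)=1+\langle u,h\rangle+T(h)+O(|h|^3),\qquad T(h)=\tfrac12\big(\|h\|^2-\langle u,h\rangle^2\big)-Q(h).$$
Also $Y_-(\lceil nu\rceil)=n+O(1)$, so $Y_-$ is unbounded above on $\mathcal C$.

### 4.2 Moments of one step

**Lemma 9.** *Let $0<\delta\le\min(1,\beta-2)$ and $Y=Y_\pm$. Write $y=Y(x)$, $\tau=\tau(x)$ and $\Delta=Y(x+\xi)-Y(x)$. For all states with $y$ large enough, $\mathbf E_x|\Delta|^\beta\le C$ and*
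$$\mathbf E_x\Delta=\nabla Y(x)\cdot b(x)+\frac{(d-1)\sigma^2}{2y}+O\Big(\frac{\sqrt\tau}y+y^{-1-\delta}\Big),\tag{13}$$
$$\mathbf E_x\Delta^2=\sigma^2+O(\sqrt\tau+y^{-\delta}).\tag{14}$$

*Proof.* The moment bound holds because $Y$ is Lipschitz. Put $N=\|x\|\ge y$ and $\zeta=\sqrt\tau+\min(1,|\xi|/N)$. We claim that
$$\Delta=\nabla Y(x)\cdot\xi+\frac{T(\xi)}N+O\Big(\frac{\zeta|\xi|^2}N\Big),\qquad
\Delta=\langle u,\xi\rangle+O(\zeta|\xi|).\tag{15}$$
By homogeneity it suffices to check this for $N=1$. If $\zeta$ is small, use Taylor's formula and the Lipschitz Hessian near $u$. Otherwise use the global bounds $|\Delta|\le C|\xi|$ and $|\Delta-\nabla Y(x)\cdot\xi|\le C|\xi|^2$. The moment assumption gives
$$\mathbf E_x[\zeta|\xi|^2]=O(\sqrt\tau+N^{-\delta}).$$

Next,
$$\mathbf E_x[\xi\xi^{\mathsf T}]=\mathbf E[\xi^*\xi^{*\mathsf T}]+O(\sqrt\tau+N^{-1}).\tag{16}$$
This is trivial if $\tau>\tau_0$. If $\tau\le\tau_0$, the total variation distance between $\mathrm{Bin}(x_i,1/S_i(x))$ and the Poisson law of mean $\phi_i(u)$ is at most
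$$\frac{x_i}{S_i(x)^2}+|\phi_i(x)-\phi_i(u)|=O(N^{-1}+\sqrt\tau).$$
Since $D$ is bounded and independent of $A$, (16) follows. Together with the second formula in (15), it gives (14).

For the mean, write $\mathbf E_x\xi=b(x)+\mu(x)-G(x)$. We claim that
$$\nabla Y(x)\cdot(\mu(x)-G(x))=-\frac1{2N}\sum_i\phi_i(u)+O\Big(\frac{\sqrt\tau}N+N^{-2}\Big).\tag{17}$$
If $\tau\le\tau_0$, then $\partial_iY(x)=u_i/\lambda_i+O(\sqrt\tau)$. Since $k_i$ is homogeneous of degree $-1$, Lemma 5 gives
$$\mu_i(x)-G_i(x)=-\frac{\lambda_ik_i(u)}N+O\Big(\frac{\sqrt\tau}N+N^{-2}\Big).$$
The last identity of Lemma 5 now yields (17). If $\tau>\tau_0$, then $Y=Y_+$ is locally a multiple of the norm. The left side of (17) is then a constant times $\langle x,\mu-G\rangle/N$. By Lemma 5 this is $O(1/N)$, which lies within the error term.

By the definition (2) of $d$,
$$\mathbf ET(\xi^*)-\tfrac12\sum_i\phi_i(u)=\tfrac12(d-1)\sigma^2.$$
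So (15)–(17) give (13) with $N$ in place of $y$. Finally, $N\ge y$ and $1/N=(1+O(\tau))/y$. ∎

### 4.3 Test functions

Fix $\gamma\in(2-\beta,\beta)$. Choose $\delta\in(0,\frac12]$ with $\delta<\beta-2+\min(\gamma,0)$, and put $\eta=\delta/2$. Define
$$f_\pm(y)=\int_2^{\max(y,2)}t^{\gamma-1}(1\pm t^{-\eta})\,dt,\qquad F_\pm=f_\pm\circ Y_\pm.$$
Both $f_\pm$ are nonnegative, and strictly increasing on $[2,\infty)$.

**Proposition 10.** *There is $y_0\ge4$ such that, whenever $y=Y_\pm(x)\ge y_0$,*
$$\pm\mathcal LF_\pm(x)\le\pm\frac{\sigma^2}2(\gamma+d-2)\frac{f_\pm'(y)}y-\frac{\sigma^2\eta}4\,y^{\gamma-2-\eta}.\tag{18}$$

*Proof.* Write $f=f_\pm$, and consider the remainder $f(y+\Delta)-f(y)-f'(y)\Delta-\frac12f''(y)\Delta^2$.

If $|\Delta|\le y/2$, its absolute value is at most $Cy^{\gamma-3}|\Delta|^3\le Cy^{\gamma-2-\delta}|\Delta|^{2+\delta}$.

If $|\Delta|>y/2$, its absolute value is at most $C(|\Delta|^{\gamma^+}\log|\Delta|+y^{\gamma-2}\Delta^2)$, where $\gamma^+=\max(\gamma,0)<\beta$. Since $\mathbf E_x|\Delta|^\beta\le C$, this event contributes $O(y^{\gamma^+-\beta}\log y)$ to the expectation. By the choice of $\delta$, that is $O(y^{\gamma-2-\delta})$.

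Lemma 9 therefore gives
$$\mathcal LF_\pm=f'(y)\,\nabla Y_\pm\cdot b+\frac{\sigma^2}2\Big(f''(y)+\frac{d-1}yf'(y)\Big)+O\big(y^{\gamma-2}(\sqrt\tau+y^{-\delta})\big).$$
By Lemma 8, $\pm f'(y)\nabla Y_\pm\cdot b\le-cy^{\gamma-1}\tau^{3/2}$. This absorbs the error involving $\sqrt\tau$, because
$$\sup_{\tau\ge0}\big(C\sqrt\tau-cy\tau^{3/2}\big)=O(y^{-1/2})=O(y^{-\delta}).$$
Finally,
$$f_\pm''(y)+\frac{d-1}yf_\pm'(y)=(\gamma+d-2)\frac{f_\pm'(y)}y\mp\eta y^{\gamma-2-\eta}.$$
Since $\eta<\delta$, (18) holds for large $y$. ∎

Put $\widetilde F=\max(F_-,f_-(y_0))$. If $\gamma+d\ge2$, then
$$\mathcal L\widetilde F\ge0\ \text{ everywhere},\qquad\mathcal L\widetilde F>0\ \text{ on }\{Y_->y_0\}.\tag{19}$$
Indeed, $\widetilde F$ takes its minimum value on $\{Y_-\le y_0\}$. On the complement, $\mathcal L\widetilde F\ge\mathcal LF_->0$ by (18).

### 4.4 The classification

**Recurrence for $d\le2$.** Take $\gamma=0$. Then $F_+(x)\to\infty$ as $|x|\to\infty$, and (18) gives $\mathcal LF_+\le0$ outside a finite set. Apply (F1).

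**Transience for $d>2$.** Take $\gamma$ with $\max(2-d,2-\beta)<\gamma<0$. By (19), $\widetilde F(W_n)$ is a bounded submartingale, so it converges almost surely. But $\widetilde F$ is not constant on $\mathcal C$, since $Y_-$ is unbounded above there. So $\mathcal C$ cannot be recurrent.

All remaining assertions follow from the next claim. Its case $s=0$ decides positive recurrence.

**Claim.** *Let $0\le s<\beta-2$. There is a stationary probability distribution with a finite moment of order $s$ if and only if $s+d<0$.*

Take $\gamma=s+2$. If $s+d<0$, then (18) gives $\mathcal LF_+\le-c(1+|x|)^s$ outside a finite set, and (F2) applies.

Now let $s+d\ge0$, so that (19) holds. Suppose such a distribution $\pi$ exists. It gives positive mass to every state of $\mathcal C$. Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put
$$f_R(y)=\int_2^{\max(y,2)}f_-'(t)\chi(t/R)\,dt,\qquad F_R=f_R\big(\max(Y_-,y_0)\big).$$
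Each $F_R$ is bounded, so $\int\mathcal LF_R\,d\pi=0$. By monotone convergence, $\mathcal LF_R\to\mathcal L\widetilde F$ pointwise as $R\to\infty$.

We need a lower bound on $\mathcal LF_R$ that is uniform in $R$. On $\{Y_-\le y_0\}$ we have $\mathcal LF_R\ge0$. Suppose $y=Y_-(x)>y_0$. Uniformly in $R$, for $t>2$,
$$0\le f_R(t)\le Ct^{s+2},\qquad0\le f_R'(t)\le t^{s+1},\qquad|f_R''(t)|\le Ct^s.$$
These bounds imply
$$f_R(y+\Delta)-f_R(y)\ge f_R'(y)\Delta-Cy^s\Delta^2.$$
For $|\Delta|\le y/2$ this is Taylor's formula. For $|\Delta|>y/2$ it follows from the first two bounds.

By (13) and Lemma 8, the increment $\Delta$ of $Y_-$ satisfies $\mathbf E_x\Delta\ge-C/y$. Also $\mathbf E_x\Delta^2\le C$. Hence
$$\mathcal LF_R(x)\ge\mathbf E_xf_R(y+\Delta)-f_R(y)\ge-Cy^s\ge-C(1+|x|)^s.$$
The right side is $\pi$-integrable, so Fatou's lemma gives $\int\mathcal L\widetilde F\,d\pi\le0$. This contradicts (19), because $\pi(Y_->y_0)>0$. The claim and Theorem 2 are proved. ∎

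## 5. Proof of Corollary 3

In the symmetric case $\lambda$ denotes the common rate, $u$ is a multiple of $\mathbf 1=(1,\dots,1)$, and $\phi_i(u)=1/V$. Let $P_{ij}=\mathbf 1\{j\in V_i\}/V$ and $\Pi=\mathbf 1\mathbf 1^{\mathsf T}/K$.

Multiplying $u$ by a constant divides both $H$ and $q$ by that constant, and leaves $Q$ unchanged. So we may compute $Q$ with $u=\mathbf 1$, for which $H=(I-P)^2$ and $U=I$. This gives
$$2Q(h)=\frac{h^{\mathsf T}(I-\Pi+H)h}{2\lambda},\qquad\|h\|^2-2Q(h)=\frac{h^{\mathsf T}(\Pi+2P-P^2)h}{2\lambda}.$$
The vector $\xi^*$ is centred, since $\mathbf ED^*=\mu(u)$. Let $\Gamma$ be its covariance matrix. Then $\sigma^2=\operatorname{tr}(\Pi\Gamma)/\lambda$, and (2) becomes
$$d=\frac12+\frac{\operatorname{tr}\big((2P-P^2)\Gamma\big)-2\lambda K/V}{2\operatorname{tr}(\Pi\Gamma)}.\tag{20}$$

Adjacent vertices cannot both succeed. For $j\notin V_i$,
$$\mathbf E[D_i^*D_j^*]=V^{-2}e^{-|V_i\cup V_j|/V}=\lambda^2e^{n_{ij}}.$$
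Thus $\Gamma=\lambda(\omega+1)I+\lambda^2\Xi$, where $\Xi_{ij}=-1$ for $j\in V_i$ and $\Xi_{ij}=e^{n_{ij}}-1$ otherwise. Using $(P^2)_{ij}=n_{ij}/V$, $n_{ii}=1$ and $\sum_jn_{ij}=V$, we find
$$\operatorname{tr}(\Pi\Gamma)=\lambda(\omega+1)-\lambda^2V(1-\alpha_0),$$
$$\operatorname{tr}\big((2P-P^2)\Gamma\big)=\lambda(\omega+1)\frac KV-\lambda^2K(1+\alpha_1).$$
Substituting these into (20), with $\lambda V=1/e$, proves (3).

The arrival laws in (a)–(c) satisfy (H) and have all moments. For Poisson arrivals $\omega=1$. Since $e^t-1\le te^t$, we have $0\le\alpha_0\le\alpha_1$, and so
$$d=\frac12-\frac K{2V}\cdot\frac{1+\alpha_1}{2e-1+\alpha_0}\le\frac12\Big(1-\frac K{(2e-1)V}\Big).$$
Theorems 1 and 2 now give (a).

On a cycle of length $K\ge5$ we have $V=3$, $\alpha_0=\frac23(e^{1/3}-1)$ and $\alpha_1=\frac29e^{1/3}$. For $\omega=1$, formula (3) gives $d=\frac12-(0.04645\ldots)K$, which is negative exactly when $K\ge11$. In (c) we have $\omega=2$, and $d=\frac12+(0.03163\ldots)K$, which exceeds 2 exactly when $K\ge48$. This proves (b) and (c). ∎

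## References

1. C. Bordenave, S. Foss and V. Shneer, A random multiple-access protocol with spatial interactions, *J. Appl. Probab.* 46 (2009).
2. A. L. Stolyar, Dynamic distributed scheduling in random access networks, *J. Appl. Probab.* 45 (2008).
3. S. Shneer and A. Stolyar, Stability and moment bounds under utility-maximising service allocations: finite and infinite networks, arXiv:1812.01435.
4. P. Popineau and S. Shneer, An instability condition for queuing systems with state-dependent departure rates, arXiv:2304.08853.
5. L. Massoulié, Structural properties of proportional fairness: stability and insensitivity, *Ann. Appl. Probab.* 17 (2007); arXiv:0707.4542.
6. M. Jonckheere and S. López, Large deviations of the stationary measure of networks under proportional fair allocations, arXiv:1207.5908.
7. R. Egorova, S. Borst and B. Zwart, Bandwidth-sharing networks in overload, *Performance Evaluation* 64 (2007).
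8. D. Shah and D. Wischik, Fluid models of congestion collapse in overloaded switched networks, *Queueing Systems* 69 (2011).
9. J. Lamperti, Criteria for the recurrence or transience of stochastic process I, *J. Math. Anal. Appl.* 1 (1960); Criteria for stochastic processes II: passage-time moments, *ibid.* 7 (1963).
10. M. Menshikov, S. Popov and A. Wade, *Non-homogeneous Random Walks*, Cambridge University Press, 2017.
11. C. H. Lo and A. R. Wade, Non-homogeneous random walks on a half strip with generalized Lamperti drifts, arXiv:1512.04242.
12. S. Popov, Recurrence and transience of open Jackson networks with balanced nodes, arXiv:2609.31183.
13. S. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
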